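# Schumaker's formula holds on generic triangulations from degree 13r/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Schumaker's lower bound is the dimension of the space of $C^r$ splines of degree $d$ on every generic triangulation of a disc when $d\ge(13r-1)/6$. For $r\ge3$ this was known only for $d\ge3r+1$. The generic form of Schenck's $2r+1$ conjecture, previously known for $r\le2$, follows for all $r\le7$. We also prove that conjecture for every $r$ on a class that includes all stacked triangulations and all triangulations whose interior vertices have degree at least six.

## 1. Introduction

Let $\Delta$ be a triangulation of a polygonal disc in $\mathbb R^2$, with $E$ interior edges and $I$ interior vertices. For $d>r\ge1$, let $\mathcal S^r_d(\Delta)$ be the space of $C^r$ functions that are polynomials of degree at most $d$ on each triangle. Write $n_p$ for the number of edge slopes at an interior vertex $p$, and $x_+=\max(x,0)$. Schumaker [Sc] proved that $\dim\mathcal S^r_d(\Delta)$ is at least

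$$
L^r_d(\Delta)=\binom{d+2}2+E\binom{d-r+1}2-I\left[\binom{d+2}2-\binom{r+2}2\right]+\sum_p\sum_{k=1}^{d-r}\bigl(r+1-(n_p-1)k\bigr)_+ .
$$

We say that *the formula holds generically for $\Delta$* if $\dim\mathcal S^r_d=L^r_d$ for all straight-line realizations of $\Delta$ outside the zero set of a nonzero polynomial in the vertex coordinates. Let $g(r)$ be the least $d_0>r$ such that the formula holds generically for every $\Delta$ and every $d\ge d_0$.

### Previous results

For arbitrary vertex positions, the formula holds for $d\ge3r+2$ by Hong [Ho]. Wu and Deng [WD2, WD3] recently completed the case $d=3r+1$. Schenck conjectured that $d\ge2r+1$ suffices (see [SSr]). This was disproved by Yuan and Stillman [YS] for $r=2$ and by Wu and Deng [WD1] for $r=1$. Schenck, Stillman and Yuan [SSY] showed that the formula can fail in degrees up to $(22r+7)/10$.

These counterexamples are in special position. They leave open the following statement, as noted in [YS] and [DV, §7].

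**Generic $2r+1$ conjecture.** $g(r)\le2r+1$.

The best known results are these:

* $g(1)=2$. This is Billera's solution of Strang's conjecture [Bi], which uses a theorem of Whiteley [Wh1].
* $g(2)=5$, by Wu and Deng [WD2].
* $g(r)\le3r+1$ for $r\ge3$, by Alfeld and Schumaker [AS].

### New results

**Theorem A.** For every $r\ge1$,
$$
g(r)\le\left\lceil\frac{13r-1}6\right\rceil=2r+\left\lceil\frac{r-1}6\right\rceil .
$$
In particular, the generic $2r+1$ conjecture is true for $r\le7$.

This improves the known bound for every $r\ge3$.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 13 |
|---|---|---|---|---|---|---|---|---|---|
| previous bound | 2 | 5 | 10 | 13 | 16 | 19 | 22 | 25 | 40 |
| Theorem A | 2 | 5 | 7 | 9 | 11 | 13 | 15 | 18 | 28 |

Since $\lceil(13r-1)/6\rceil\le(22r+7)/10$, the example of [SSY] shows that genericity cannot be dropped.

**Theorem B.** Suppose the vertices of $\Delta$ can be ordered, boundary vertices first, so that every interior vertex has at least three earlier neighbours. Then the formula holds generically for $\Delta$ for all $r\ge1$ and $d\ge2r+1$. Such an order exists whenever all interior vertices have degree at least six.

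**Proposition C.** We have $g(3)=7$, and $g(r)\in\{2r,2r+1\}$ for $4\le r\le7$. Moreover, $\liminf g(r)/r\ge(15+\sqrt{15})/10>1.887$.

We do not prove the generic $2r+1$ conjecture for arbitrary triangulations when $r\ge8$.

### Method

Our argument has parallels with the treatment of $G^1$ splines on quad meshes by Blidia, Mourrain and Villamizar [BMV]. They describe smoothness along an edge by syzygies. They handle an edge with a knot by matching the syzygies of its two halves through a finite-dimensional space at the knot. They then determine when the Taylor data at the two ends of the edge separate.

We use an analogous separation, in dual form, inside Whiteley's vertex-splitting induction [Wh1, Wh2]. When $r\ge2$, contracting an edge loses some of the Taylor data at the merged vertex. We therefore prove a stronger statement, in which the conditions at one vertex, the *root*, are truncated, and we always contract into the root. The absorbed vertex is first made a knot on an edge. Lemma 3 computes the mismatch at this knot, and it is small enough that the same truncation works after every contraction.

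The dual description by inverse systems is standard; see [GS] and [WD3, §2].

## 2. Local algebra

Put $m=d-r$. Let $V=\mathbb R^3$ and $P=\operatorname{Sym}V=\bigoplus_k P_k$. A point $(\xi_1,\xi_2)$ of the plane is identified with $(\xi_1,\xi_2,1)\in V=P_1$. We write $(p^a)_k$ for the space of elements of $P_k$ divisible by $p^a$. Divisibility by a nonpositive power is no condition.

For independent $p,q\in V$, let $\partial_{pq}$ be the derivation of $P$ extending the linear form $\det(p,q,\cdot)$. Put
$$D_{pq}=\partial_{pq}^{\,r+1}.$$
This operator maps $P_d$ to $P_{m-1}$ and commutes with multiplication by $p$ and by $q$. In a basis $p,q,w$ it is a nonzero multiple of $(\partial/\partial w)^{r+1}$. The sign in $D_{qp}=\pm D_{pq}$ will not matter.

Separation of the two ends of an edge takes the following form:

$$
\text{if }\lambda\in P_{m-1}\text{ is divisible by }p^i\text{ and by }q^k,\text{ with }i+k\ge m,\text{ then }\lambda=0. \tag{S}
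$$

A finite set $X\subset V$ has *distinct directions at $p$* if its elements are pairwise independent modulo $p$. In that case put
$$W(p;X)=\{f\in P_d: D_{px}f=0\text{ for all }x\in X\}.$$

Convergence of subspaces means convergence in a Grassmannian. If $A_\eta\to A$, $B_\eta\to B$ and $A\cap B=0$, then eventually $A_\eta\cap B_\eta=0$, and $A_\eta+B_\eta\to A\oplus B$.

**Lemma 1.** Let $|X|=n\ge2$. Let $U$ be a plane complementary to $p$, and let $\bar x\in U$ be the projection of $x$ along $p$. Then

$$
W(p;X)=(p^m)_d\ \oplus\ \bigoplus_{k=1}^m p^{m-k}\Bigl(\prod_{x\in X}\bar x^{\,k}\Bigr)\operatorname{Sym}^{r-(n-1)k}U, \tag{1}
$$

where negative symmetric powers are zero. Consequently:

1. $\dim W(p;X)=\binom{r+2}2+\sum_{k=1}^m(r+1-(n-1)k)_+$. In particular, $W(p;X)$ varies continuously with $(p,X)$.
2. Every element of $W(p;X)$ is divisible by $p^{\,m-\lfloor r/(n-1)\rfloor}$.

*Proof.* Write $f=\sum_j p^jf_j$ with $f_j\in\operatorname{Sym}^{d-j}U$. Then $D_{px}f=0$ if and only if $D_{px}f_j=0$ for all $j$. In a basis $\bar x,w$ of $U$, this says that $f_j$ has degree at most $r$ in $w$. Equivalently, $\bar x^{\,m-j}$ divides $f_j$. The forms $\bar x$ are pairwise coprime, which gives (1). ∎

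Let $f=p^jh\in P_d$ with $0\le j<m$, and let $L\ge0$ be an integer. We say that *$h$ has loss at most $L$ at $q$* if the class of $D_{pq}h$ in $P/(p)$ is divisible by $q^{\,m-j-L}$. This class has degree $m-j-1$, so loss $0$ means that it vanishes.

**Lemma 2.** Let $q_1,q_2,q_3$ have distinct directions at $p$. Suppose that $h$ has loss at most $L_i$ at $q_i$, and that
$$L_1+L_2+L_3\le2(m-j)-r-1 .$$
Then $p$ divides $h$.

*Proof.* In a basis $p,q_i,w$, write the class of $h$ modulo $p$ as $\bar h=\sum_l h_l\,q_i^lw^{d-j-l}$. For $l<m-j$, the coefficient of $q_i^lw^{m-1-j-l}$ in $D_{pq_i}\bar h$ is a nonzero multiple of $h_l$. Hence $q_i^{\,m-j-L_i}$ divides $\bar h$. The three exponents add up to at least $m-j+r+1=d-j+1$. Since $\bar h$ is a binary form of degree $d-j$, it is zero. ∎

The next lemma describes what happens when a new edge at $p$ becomes collinear with an old one.

**Lemma 3 (collision).** Let $X$ have distinct directions at $p$, with $|X|=n\ge3$. Let $p,q,w$ be a basis of $V$, and suppose that some $z\in X$ lies in the plane $\langle p,q\rangle$. Put $q_\eta=q+\eta w$. As $\eta\to0$ with $\eta\ne0$, the space $D_{pq_\eta}W(p;X)$ converges to
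$$
B_n(p,q,w)=\operatorname{span}\bigl\{p^{\,m-1-j-i}q^jw^i\in P_{m-1}:\ n(i+1)+(n-1)j\le r+1\bigr\}.
$$

*Proof.* Use (1) with $U=\langle q,w\rangle$, so that $\bar z$ is a nonzero multiple of $q$. The operator $D_{pq_\eta}$ kills $(p^m)_d$ and preserves the exponent of $p$. We may therefore treat each $k\in\{1,\dots,m\}$ separately.

Put $N=r+1-(n-1)k$. We must show that the image of the $k$-th summand tends to the span of the monomials $p^{m-k}q^jw^i$ with $i+j=k-1$ and $i<N$. This is clear if $N\le0$. Otherwise the summand is
$$p^{m-k}q^kQ\operatorname{Sym}^{N-1}U,$$
where $Q(q,w)$ is a form not divisible by $q$. Its image has dimension at most $\rho=\min(N,k)$.

For $0\le e<\rho$, put $F_e=q^{k+e}w^{N-1-e}Q$. Substituting $q=q_\eta-\eta w$ gives
$$
D_{pq_\eta}F_e=\sum_{j=0}^{k-1}\gamma_j\,(-\eta)^{k+e-j}\,C_{je}(\eta)\;q_\eta^jw^{k-1-j},
\qquad C_{je}(\eta)=Q(0,1)\binom{k+e}j+O(\eta),
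$$
where the $\gamma_j$ are nonzero constants.

The square block of $C(0)$ with rows $k-\rho\le j<k$ is invertible. Indeed, a linear combination of the polynomials $\binom xj$, $k-\rho\le j<k$, has degree less than $k$ and vanishes at $x=0,\dots,k-\rho-1$. If it also vanishes at $x=k,\dots,k+\rho-1$, then it has $k$ roots and is zero.

So for small $\eta\ne0$ the image has dimension $\rho$, and it is a graph over the coordinates $j'\ge k-\rho$. The coefficient of coordinate $j'$ in the expression for a coordinate $j<k-\rho$ is $O(\eta^{j'-j})$, which tends to zero. The limit is therefore spanned by the monomials with $j\ge k-\rho$, that is, with $i<\rho$. Since $i<k$ always, this is the condition $i<N$. ∎

We record two consequences of the inequality defining $B_n$, for $n\ge3$:

$$
\text{elements of }B_n(p,q,w)\text{ are divisible by }p^{\,m-\lfloor r/2\rfloor}\text{ and have degree}<\Bigl\lfloor\frac{r+1}n\Bigr\rfloor\text{ in }w. \tag{2}
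$$

## 3. Flexes

A *pinned graph* $G$ is a finite simple graph whose vertices are either *pinned* or *free*, and whose free vertices have degree at least three. At most one free vertex may be designated as the *root* $u$. In that case an integer $a$ with $1\le a\le m$ is also fixed. The other free vertices are called *ordinary*. We write $N_G(p)$ for the set of neighbours of $p$.

A *placement* assigns to each vertex a vector of $V$, denoted by the same letter. It is *general* if any three of the vectors are independent. It need not be a planar embedding.

Given a general placement, a *flex* is a family $(\mu_p)$ of elements of $P_d$, zero at the pinned vertices, such that

* $D_{pq}(\mu_p-\mu_q)=0$ for each edge $pq$ not containing the root;
* $u^a$ divides $D_{up}(\mu_p-\mu_u)$ for each edge $up$ at the root.

A flex is *trivial* if $\mu_p\in W(p;N_G(p))$ at every ordinary vertex and, when there is a root, $u^a$ divides $\mu_u$. Every family with these properties that vanishes at the pinned vertices is a flex.

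A general placement is *rigid* if all its flexes are trivial. The graph $G$ is *rigid* if it has a rigid placement.

**Lemma 4.** The rigid placements form a Zariski open set.

*Proof.* Write the condition on each root edge as $D_{up}(\mu_p-\mu_u)=u^ah_p$, where $h_p$ is a new unknown determined by $\mu$. The flexes then form the kernel of a matrix whose entries are polynomials in the placement. By Lemma 1, this kernel contains the trivial flexes as a subspace of constant dimension. Equality is a lower bound on the rank of the matrix, which is an open condition. ∎

**Lemma 5.** Regard $\Delta$ as a pinned graph without a root, with its boundary vertices pinned. If it is rigid in degree $d$, then the formula holds generically for $\Delta$ in all degrees $\ge d$.

*Proof.* Let $R=\operatorname{Sym}V^*$. It acts on $P$ by differentiation, and this identifies $P_k$ with the dual of $R_k$. For an edge $e=pq$, put $\ell_e=\det(p,q,\cdot)\in R_1$.

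We use the standard cofactor description of splines [Bi, SSn]. After homogenization, a spline is determined by its polynomial on one triangle and by its jumps $c_e\ell_e^{r+1}$ across the interior edges, where $c_e\in R_{m-1}$. On a disc, the possible families $(c_e)$ form the kernel of
$$
\Phi:\ R_{m-1}^{\,E}\to R_d^{\,I},\qquad \Phi(c)_p=\sum_{e\ni p}\pm c_e\ell_e^{r+1},
$$
with opposite signs at the two ends of each edge. The kernel of the transpose of $\Phi$ is the space $\mathcal F$ of flexes. Hence
$$
\dim\mathcal S^r_d(\Delta)=\binom{d+2}2+E\binom{m+1}2-I\binom{d+2}2+\dim\mathcal F .
$$
By Lemma 1, this equals $L^r_d(\Delta)$ exactly when every flex is trivial.

A placement that is rigid in degree $d$ is also rigid in degree $d+1$. Indeed, if $\mu$ is a flex of degree $d+1$, its first partial derivatives are flexes of degree $d$, and so they are trivial. Thus all first partial derivatives of each $D_{pq}\mu_p$ vanish. This form has positive degree, so it is zero.

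Finally, rescaling the vectors does not affect rigidity. By Lemma 4, the rigid placements with all third coordinates equal to $1$ therefore form a nonempty Zariski open set of planar placements. ∎

## 4. Two ways to add a vertex

### 4.1 A vertex of degree three

**Proposition 6.** Let $v$ be an ordinary vertex of $G$ with exactly three neighbours $x_1,x_2,x_3$. Suppose that $G'=G-v$ is a rigid pinned graph. Put $n_i=\deg_{G'}x_i$ and
$$
L_i(j)=\begin{cases}
0& \text{if }x_i\text{ is pinned},\\[2pt]
(m-a-j)_+& \text{if }x_i\text{ is the root},\\[2pt]
\left\lfloor\dfrac{r+1-(n_i-1)j}{n_i}\right\rfloor_+& \text{if }x_i\text{ is ordinary}.
\end{cases}
$$
Assume the following.

1. The ordinary $x_i$ have pairwise distinct neighbours $z_i\in N_{G'}(x_i)\setminus\{x_1,x_2,x_3\}$.
2. $L_1(j)+L_2(j)+L_3(j)\le\bigl(2(m-j)-r-1\bigr)_+$ for $0\le j<m$.

Then $G$ is rigid.

*Proof.* Let $A_i\subset P_{m-1}$ be $0$, $(x_i^a)_{m-1}$ or $D_{vx_i}W(x_i;N_{G'}(x_i))$, according as $x_i$ is pinned, the root or ordinary. Put
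$$\Lambda=\{(D_{vx_1}f,\,D_{vx_2}f,\,D_{vx_3}f):f\in P_d\}.$$
We claim that on a nonempty Zariski open set of general placements,

$$
\Lambda\cap(A_1\times A_2\times A_3)=0. \tag{3}
$$

*The claim implies the proposition.* Choose a general placement satisfying (3) whose restriction to $G'$ is rigid. A flex $\mu$ of $G$ restricts to a trivial flex of $G'$, so $D_{vx_i}\mu_v\in A_i$ for each $i$. By (3), all $D_{vx_i}\mu_v$ vanish. Then also $D_{vx_i}\mu_{x_i}=0$ for ordinary $x_i$, so $\mu$ is trivial.

*Condition (3) is open.* Consider the linear system expressing $D_{vx_i}f\in A_i$ for all $i$. Its unknowns are $f$, an element $f_i\in W(x_i;N_{G'}(x_i))$ for each ordinary $x_i$, and a quotient by $x_i^a$ if $x_i$ is the root. Its coefficients are polynomials in the placement. Condition (3) says that its solution space is exactly
$$W(v;N_G(v))\ \oplus\bigoplus_{x_i\text{ ordinary}}W(x_i;N_G(x_i)).$$
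This subspace has constant dimension, so the argument of Lemma 4 applies.

*Condition (3) holds somewhere.* Place all vertices except the $z_i$ generally. Then place each $z_i$ at a general point of the plane $\langle v,x_i\rangle$. By hypothesis 1, the only dependent triples are the $\{v,x_i,z_i\}$. Choose $w$ outside the three planes $\langle v,x_i\rangle$, and move $v$ to $v+\eta w$. For small $\eta\ne0$ the placement is general.

As $\eta\to0$, the space $\Lambda$ tends to its value $\Lambda^0$ at $\eta=0$, because its dimension is constant by Lemma 1. For ordinary $x_i$, Lemma 3 gives $A_i\to A_i^0=B_{n_i}(x_i,v,w)$. In the other cases $A_i=A_i^0$ is constant. It suffices to prove (3) for these limits.

Suppose $(\lambda_i)=(D_{vx_i}f)$ is a nonzero element of $\Lambda^0\cap\prod A_i^0$. Let $j<m$ be maximal such that $v^j$ divides all three $\lambda_i$. Expand $f$ in powers of $v$, as in Lemma 1. The terms of order less than $j$ are killed by all three operators. Discarding them, we may assume that $f=v^jh$.

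Then $h$ has loss at most $L_i(j)$ at $x_i$:

* If $x_i$ is pinned, then $\lambda_i=0$.
* If $x_i$ is the root, then $x_i^a$ divides $\lambda_i/v^j$.
* If $x_i$ is ordinary, then a monomial $x_i^{m-1-j-l}v^jw^l$ can occur in $\lambda_i$ only for $l<L_i(j)$.

If all $L_i(j)$ are zero, then $v^{j+1}$ divides every $\lambda_i$. Otherwise hypothesis 2 and Lemma 2 give $v\mid h$, with the same consequence. This contradicts the choice of $j$. ∎

### 4.2 Splitting the root

A *rooted sphere* is the graph of a simplicial triangulation of the $2$-sphere in which the three vertices of one face are pinned, all other vertices are free, and one free vertex $u$ is the root.

Suppose a rooted sphere $T$ has at least five vertices. Call a free neighbour $v$ of $u$ *contractible* if $u$ and $v$ have exactly two common neighbours. Contracting such an edge gives another triangulated sphere with the same pinned face. We denote it by $T/uv$, and take the merged vertex, still called $u$, as its root.

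**Proposition 7.** Let $v$ be contractible of degree $s+1\ge4$, and let $x,y$ be the common neighbours of $u$ and $v$. For $p\in\{x,y\}$, put $c_p=0$ if $p$ is pinned and $c_p=\lfloor r/(\deg_Tp-2)\rfloor$ otherwise. Put $\beta_s=\lfloor(r+1)/s\rfloor$. Assume that $a\ge\lfloor r/2\rfloor$ and

$$
\max(c_x,a-1)+\max(c_y,a-1)+\beta_s\le2m-r-1. \tag{4}
$$

If $T'=T/uv$ is rigid, then so is $T$.

*Proof.* The vertices $x,y$ have degree at least three in $T'$, hence at least four in $T$. Therefore $c_x,c_y\le\lfloor r/2\rfloor\le a$.

Fix a rigid placement of $T'$. Let $X=N_T(v)\setminus\{u\}$. Choose $z\in X\setminus\{x,y\}$, and complete $u,z$ to a basis $u,z,w$. Let $K\subset P_{m-1}$ be spanned by the monomials in this basis that are divisible by $u^a$ or have degree less than $\beta_s$ in $w$. Fix Euclidean norms on the spaces $P_k$.

**Step 1: a sequence of placements of $T$.** For a large integer $\nu$, place $v$ at $v_\nu=u+z/\nu$. The only dependent triple is then $\{u,v_\nu,z\}$. Move the root to $u'=u+\eta w$. For small $\eta\ne0$ the placement is general. Consider the space
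$$F=(u'^{\,a})_{m-1}+D_{u'v_\nu}W(v_\nu;X).$$

As $\eta\to0$, its two summands tend to $(u^a)_{m-1}$ and, by Lemma 3, to $B_s(v_\nu,u,w)$. These limits meet only in zero, by (2), (S) and $a\ge\lfloor r/2\rfloor$. So $F$ tends to their sum. That sum lies in $K$, by (2) and because $v_\nu\in\langle u,z\rangle$.

We can therefore choose $0<\eta_\nu<\nu^{-2}$ so that, with the root at $u_\nu=u+\eta_\nu w$, the placement is general and the corresponding space $F_\nu$ satisfies

$$
\operatorname{dist}(\lambda,K)\le\|\lambda\|/\nu\qquad(\lambda\in F_\nu). \tag{5}
$$

As $\nu\to\infty$, we have $u_\nu\to u$, $v_\nu\to u$ and $\nu\,\partial_{u_\nu v_\nu}\to\partial_{uz}$.

**Step 2: normalization.** For the $\nu$-th placement, let $Z_\nu$ be the space of families $\zeta$, zero at the pinned vertices, such that

* $u_\nu^a$ divides $\zeta_u$, and $\zeta_v\in W(v_\nu;X)$;
* $\zeta_p\in W(p;N_T(p)\setminus\{v\})$ for free $p\in\{x,y\}$;
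* $\zeta_p\in W(p;N_T(p))$ for every other free $p$.

By Lemma 1, $Z_\nu$ converges to the space $Z$ of families $\zeta$ such that $\zeta_v\in W(u;X)$ and $(\zeta_p)_{p\ne v}$ is a trivial flex of $T'$.

A flex $\zeta$ of $T$ that lies in $Z_\nu$ is trivial. Indeed, $D_{v_\nu x}\zeta_x=D_{v_\nu x}\zeta_v=0$, and likewise for $y$. Also, $D_{u_\nu v_\nu}\zeta_v$ is divisible by $u_\nu^a$ and by $v_\nu^{\,m-\lfloor r/2\rfloor}$, so it vanishes by (S).

Suppose that $T$ is not rigid. Then the $\nu$-th placement has a flex $\phi^\nu\notin Z_\nu$. After rescaling $\phi^\nu$, write
$$\phi^\nu=\mu^\nu+\zeta^\nu,\qquad \zeta^\nu\in Z_\nu,\quad\mu^\nu\perp Z_\nu,\quad\|\mu^\nu\|=1 .$$
Along a subsequence, $\mu^\nu$ converges to a unit vector $\mu\perp Z$. We will reach a contradiction by showing that $\mu\in Z$.

**Step 3: the limiting equations.** Elements of $Z_\nu$ satisfy the flex conditions on all edges except possibly $vx$, $vy$ and $vu$. Hence so does $\mu^\nu$. In the limit, $\mu$ satisfies the flex conditions on all edges not containing $v$, and

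$$
D_{up}(\mu_v-\mu_p)=0\qquad(p\in X\setminus\{x,y\}). \tag{6}
$$

For $p\in\{x,y\}$ we have $D_{v_\nu p}(\mu_v^\nu-\mu_p^\nu)=D_{v_\nu p}\zeta^\nu_p$. This is divisible by $p^{\,m-c_p}$, by Lemma 1 if $p$ is free and trivially if $p$ is pinned. Hence

$$
p^{\,m-c_p}\ \text{ divides }\ D_{up}(\mu_v-\mu_p)\qquad(p\in\{x,y\}). \tag{7}
$$

Put $\delta=\mu_v-\mu_u$. The form $\nu^{r+1}D_{u_\nu v_\nu}(\mu^\nu_v-\mu^\nu_u)$ lies in $F_\nu$ and converges to $D_{uz}\delta$. By (5), the limit lies in $K$. Combining (7) with the conditions on the edges $ux$ and $uy$, we obtain

$$
D_{uz}\delta\in K,\qquad D_{ux}\delta\in u^aP+x^{\,m-c_x}P,\qquad D_{uy}\delta\in u^aP+y^{\,m-c_y}P. \tag{8}
$$

**Step 4: $u^a$ divides $\delta$.** Otherwise $\delta=u^jh$ with $j\le a-1$ and $u\nmid h$. Each space in (8) is spanned by monomials in a suitable basis. Reading off the monomials with $u$-exponent $j$, we see that $h$ has losses at most
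$$\beta_s,\qquad(c_x-j)_+,\qquad(c_y-j)_+$$
at $z,x,y$ respectively. Their sum is $\beta_s+\max(c_x,j)+\max(c_y,j)-2j$. By (4), this is at most $2(m-j)-r-1$. Lemma 2 gives $u\mid h$, a contradiction.

**Step 5: conclusion.** For $p\in X\setminus\{x,y\}$, equation (6) gives $D_{up}(\mu_p-\mu_u)=D_{up}\delta$, which is divisible by $u^a$. Thus $(\mu_p)_{p\ne v}$ is a flex of $T'$, and so it is trivial. In particular $u^a$ divides $\mu_u$, and hence also $\mu_v$. Moreover $D_{up}\mu_p=0$ for all $p\in X$.

Now (6) gives $D_{up}\mu_v=0$ for $p\in X\setminus\{x,y\}$. For $p\in\{x,y\}$, the form $D_{up}\mu_v$ is divisible by $u^a$ and, by (7), by $p^{\,m-c_p}$. It vanishes by (S), since $a\ge c_p$. So $\mu_v\in W(u;X)$ and $\mu\in Z$, which is the required contradiction. ∎

## 5. Proof of Theorem A

**Lemma 8.** A rooted sphere $T$ with at least five vertices has a contractible vertex $v$ such that $v$ and the two common neighbours of $u$ and $v$ are not all free of degree four.

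*Proof.* Let $C$ be the link of $u$. A *chord* is an edge of $T$ joining two nonconsecutive vertices of $C$. A free vertex of $C$ is contractible exactly when it lies on no chord.

If there are no chords, any free vertex of $C$ is contractible. There is one, since otherwise $C$ is the pinned triangle and $T=K_4$.

If there is a chord, it divides $C$ into two arcs. In each arc, take a shortest subarc whose ends are joined by a chord. Chords do not cross, so a vertex strictly inside such a subarc lies on no chord. We obtain two nonadjacent vertices that lie on no chord. They cannot both be pinned. So a contractible vertex exists in both cases.

Now suppose that every contractible vertex and its two neighbours on $C$ are free of degree four. Let $v$ be contractible, with link $u,x,z,y$. Then $z$ is not adjacent to $u$. The link of $x$ has the form $u,v,z,x'$, so $x$ is contractible too. Continuing around $C$, all its vertices are free and $T$ is the bipyramid over $C$ with apexes $u$ and $z$. Then $T$ has at most one pinned vertex, a contradiction. ∎

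Fix the parameters
$$
m=\Bigl\lceil\frac{7r-1}6\Bigr\rceil,\quad b=\Bigl\lfloor\frac{2r}3\Bigr\rfloor,\quad a=m-b,\quad c=\Bigl\lfloor\frac r2\Bigr\rfloor,\quad\beta=\Bigl\lfloor\frac{r+1}3\Bigr\rfloor,\quad M=2m-r-1 .
$$
Thus $d=m+r=\lceil(13r-1)/6\rceil$. Write $r=6t+e$ with $0\le e\le5$, so that $t\ge1$ when $e=0$.

| $e$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $m-7t$ | 0 | 1 | 3 | 4 | 5 | 6 |
| $b-4t$ | 0 | 0 | 1 | 2 | 2 | 3 |
| $a-3t$ | 0 | 1 | 2 | 2 | 3 | 3 |
| $c-3t$ | 0 | 0 | 1 | 1 | 2 | 2 |
| $\beta-2t$ | 0 | 0 | 1 | 1 | 1 | 2 |
| $M-8t$ | −1 | 0 | 3 | 4 | 5 | 6 |

The table gives:

* **(N1)** $1\le a\le m$, $\ c\le a\le c+1$, $\ c\le b$, and $2b-1\le M$.
* **(N2)** If $e\ne0$, then $2c+\beta\le M$.
* **(N3)** Each of $c$, $\ \beta+\frac{r+1}4$ and $\frac{7r+2}{12}$ is strictly less than $M-b+1$.

**Theorem 9.** With these values of $m$ and $a$, every rooted sphere is rigid.

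*Proof.* We use induction on the number of vertices.

**Base case: $T=K_4$.** The root is the only free vertex. Suppose a flex has $\mu_u=u^jh$ with $j<a$ and $u\nmid h$. Then $h$ has loss $0$ at the three pinned vertices. Also $2(m-j)-r-1\ge2b+1-r\ge0$. Lemma 2 gives a contradiction.

For larger $T$, take $v$ as in Lemma 8, and let $x,y$ be the common neighbours of $u$ and $v$. By induction, $T'=T/uv$ is rigid.

**Case 1: $\deg v\ge4$.** We check (4) and apply Proposition 7. By (N1), the three terms on the left of (4) are at most $c$, $c$ and $\beta$. If $e\ne0$, then (N2) finishes the check.

If $e=0$, then $a=c=3t$, $\beta=2t$ and $M=8t-1$. We need one of the three bounds to be strict.

* If $x$ is pinned or has degree at least five, then $c_x\le2t$, so the first term is $3t-1$. The same applies to $y$.
* Otherwise $\deg v\ge5$ by Lemma 8, and $\beta_s\le(6t+1)/4<2t$.

**Case 2: $\deg v=3$.** Now $T'=T-v$. We apply Proposition 6 to the neighbours $u,x,y$.

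The only triangulated sphere with two adjacent vertices of degree three is $K_4$, and a rooted $K_4$ has no ordinary vertex. So we may assume that $y$ is pinned or has degree at least four in $T'$. If $x$ is ordinary, it has a neighbour in $T'$ outside $\{u,y\}$. If $y$ is ordinary, it has two neighbours in $T'$ outside $\{u,x\}$. Hence hypothesis 1 holds.

The quantity $(r+1-(n-1)j)/n=(r+1+j)/n-j$ decreases with $n$. Therefore
$$
L_u=(b-j)_+,\qquad L_x\le\Bigl\lfloor\frac{r+1-2j}3\Bigr\rfloor_+,\qquad L_y\le\Bigl\lfloor\frac{r+1-3j}4\Bigr\rfloor_+ .
$$
We must show that $L_u+L_x+L_y\le(M-2j)_+$.

If $j\ge c$, then $L_x=L_y=0$. For $j\ge b$ there is nothing to prove. For $j<b$, the inequality follows from $b+j\le2b-1\le M$.

If $j<c$, then $L_u=b-j$, and it suffices to show that the integer $J=j+L_x+L_y$ is at most $M-b$. There are three cases.

* If $L_y=0$, then $J\le\lfloor(r+1+j)/3\rfloor\le\lfloor(r+c)/3\rfloor=c$.
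* If $L_y>0$ and $j=0$, then $J\le\beta+(r+1)/4$.
* If $L_y>0$ and $j\ge1$, then $J\le(7(r+1)-5j)/12\le(7r+2)/12$.

In each case (N3) gives $J\le M-b$. So hypothesis 2 holds, and $T$ is rigid. ∎

*Proof of Theorem A.* By Lemma 5, it suffices to show that $\Delta$ is rigid in degree $d=\lceil(13r-1)/6\rceil$. This is clear if $\Delta$ has no interior vertex.

Otherwise join a new vertex to all boundary vertices of $\Delta$, obtaining a triangulated sphere $T$. Pin a face containing the new vertex, and take an interior vertex $u$ of $\Delta$ as the root. By Theorem 9, $T$ has a rigid placement. Restrict it to $\Delta$.

Let $\mu$ be a flex of the unrooted graph $\Delta$, and extend it by zero to the new vertex. Since $\mu$ vanishes on the boundary of $\Delta$, we have $D_{pq}\mu_p=D_{pq}\mu_q$ on every edge of $T$. So $\mu$ is a flex of $T$, and it is trivial there. Every edge has an endpoint other than $u$, so $D_{pq}\mu_p=D_{pq}\mu_q=0$ on every edge. Thus $\mu$ is a trivial flex of $\Delta$. ∎

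## 6. Proofs of Theorem B and Proposition C

*Proof of Theorem B.* Take $m=r+1$ and no root. For each interior vertex, keep exactly three edges to earlier vertices. Call the resulting pinned graph $G$. We build $G$ one vertex at a time, starting from the boundary vertices, and apply Proposition 6 at each step.

List the three neighbours $x_1,x_2,x_3$ of the new vertex in the given order. If $x_i$ is ordinary, it has at least $4-i$ earlier neighbours outside $\{x_1,x_2,x_3\}$. Choosing $z_3,z_2,z_1$ in turn gives hypothesis 1. Hypothesis 2 holds because
$$
\sum_iL_i(j)\le3\Bigl\lfloor\frac{r+1-2j}3\Bigr\rfloor_+\le(r+1-2j)_+=\bigl(2(m-j)-r-1\bigr)_+ .
$$
So $G$ is rigid.

In a rigid placement of $G$, any flex $\mu$ of $\Delta$ is a trivial flex of $G$. By Lemma 1, each $\mu_p$ is divisible by $p^{\,m-\lfloor r/2\rfloor}$. On every edge $pq$ of $\Delta$, the form $D_{pq}\mu_p=D_{pq}\mu_q$ then vanishes by (S), since $2(m-\lfloor r/2\rfloor)\ge m$. Hence $\Delta$ is rigid, and Lemma 5 applies.

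Now suppose that all interior degrees are at least six. It suffices to show that every nonempty set $Y$ of interior vertices contains a vertex with at most three neighbours in $Y$. That vertex has at least three neighbours outside $Y$, so the order can be built greedily.

In the graph induced on $Y$, take a block $H$ containing at most one cut vertex. If $H$ is a vertex or an edge, we are done. Otherwise its outer cycle $C$ bounds a triangulated disc $\Delta'\subset\Delta$. Euler's formula gives
$$
\sum_{p\in C}(4-\deg_{\Delta'}p)=6+\sum_{p\text{ inside }C}(\deg p-6)\ge6 .
$$
Each term on the left is at most $2$. So at least three vertices of $C$ have degree at most three in $\Delta'$. One of them is not a cut vertex, and all its edges to $Y$ lie in $H\subset\Delta'$. ∎

*Proof of Proposition C.* If $\Delta$ has $B$ boundary vertices, then $E=3I+B-3$. Hence

$$
L^r_d=\binom{d+2}2+(B-3)\binom{m+1}2+I\,m(m-r)+\sum_p\sum_{k=1}^m\bigl(r+1-(n_p-1)k\bigr)_+ . \tag{9}
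$$

For generic realizations, $n_p=\deg p$.

Let $r=3$ and $d=6$. A triangle split into three at an interior point has $L^3_6=30$. Subdivide one of the three triangles as an icosahedron with one face removed. All interior degrees are now at least five, so generically $L^3_6=28$. But the spline space contains that of the coarser triangulation, so its dimension is at least $30$. Thus $g(3)\ge7$, and Theorem A gives equality. (For generic failure when $r=2$, see [DV, §7] and [WD2].)

Next take generic realizations of large triangular patches of the three-direction mesh. All interior degrees are six, and $B=O(\sqrt I)$. By (9),
$$
L^r_d=\kappa I+O(\sqrt I),\qquad\kappa=m(m-r)+\sum_{k=1}^m(r+1-5k)_+ .
$$
If $\kappa<0$, then $L^r_d<0$ for large patches, and the formula fails.

For $4\le r\le7$ and $m=r-1$ we have $\kappa=-3$, so $g(r)\ge2r$. Theorem A gives $g(r)\le2r+1$.

For $m=\lfloor\theta r\rfloor$ with fixed $\theta>1/5$, we have $\kappa/r^2\to\theta^2-\theta+\frac1{10}$ as $r\to\infty$. This limit is negative when $\theta<(5+\sqrt{15})/10$, which gives the last assertion. ∎
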